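\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Testing the Isotropy of Spacetime with\\[2mm]
Limited Frequency Range Observations of Point Sources}

\vspace{8mm}
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\small
The known theorem that deduces the isotropy of a dust universe from the
galaxy data of one observer requires image distortions and proper
motions, besides distances and counts. This paper shows that the
distortions and proper motions can be replaced by two numbers, both
obtained from band-limited observations of point sources. The first is a
weighted count of the sources in front of the maximum of the area
distance. It cannot exceed one in any spacetime obeying the null energy
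condition. The second is the sky average of the time drift of that
maximum, for which a sharp upper bound is derived. The past light cone is
spherically symmetric up to the maximum if and only if distances and
counts are isotropic and both bounds are attained. The second equality
can be exchanged for a condition on the mean redshift drift, for isotropy
of the drifts of distances and counts, or for absence of vorticity. The
result is stable. Given a one-sided bound on the drifts, data within
$\epsilon$ of a spherical model limit the integrated squared shear to
$O(\epsilon)$ and the mean square transverse velocity to
$O(\epsilon\ln(1/\epsilon))$.
\end{quotation}

\subsection*{Introduction}

A Friedmann model may fit a redshift survey without being the only
geometry that does so. To allow other geometries to be tested,
Ribeiro$^1$ started from the general theory of Ellis$^2$ and wrote the
band-limited flux, colour and number counts of point sources in a form
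valid for any metric. This approach was later applied to the luminosity
function,$^3$ and the counts have been calculated in detail for perturbed
Friedmann models.$^{4-6}$ These works go from the metric to the data. My
concern here is the converse question of what point sources can prove
about the metric.

The closest answer that I know of is the theorem of Ellis, Nel, Maartens,
Stoeger and Whitman.$^{7-9}$ If one comoving observer in an expanding
dust universe, with cosmological constant $\Lambda$, finds isotropic area
distances, isotropic number counts, no distortion of images and no proper
motions, then spacetime is isotropic about that observer. The last two
hypotheses concern four functions of redshift and direction which a
catalogue of fluxes and redshifts does not supply. Maartens$^{10}$
describes the four observables as exactly sufficient, and lists the case
of almost isotropic observations as open. Hasse and Perlick$^{11}$ need
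only distances, but they need them for all observers.

I shall show that those four functions can be replaced by two numbers,
provided that the survey reaches the maximum of the area distance, which
lies at $z\approx1.6$ in the concordance model. This gives a necessary
and sufficient test of spherical symmetry by point sources alone
(Theorem 2). It follows that Friedmann distances and counts, observed
over any interval of time, can only be produced by the Friedmann metric.
Theorem 3 treats approximate isotropy on the light cone.

Several ingredients are known. The integrated focusing equation, of which
Theorem 1 is a short consequence, is part of the scheme of Ellis {\it et
al.},$^7$ and Koksbang and Heinesen$^{12}$ use its local form to estimate
the density. When spherical symmetry is {\it assumed}, the data are known
to obey a matching condition at the maximum distance.$^{13,14}$ Rigidity
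in a focusing inequality appears in the light-cone theorem,$^{15}$ and
the use of the Gauss--Bonnet theorem on a null surface goes back to
Hawking.$^{16}$ Drifts have been calculated for general
spacetimes,$^{17}$ and proposed as a test of homogeneity among spherical
models.$^{18}$ What is added here is the bound on the drift, the
deduction of the symmetry itself, and its stability.

\subsection*{Basic Definitions and Equations}

I take $G=c=1$ and signature $(-+++)$. Unless stated otherwise, spacetime
is smooth and satisfies Einstein's equations with $\Lambda$ and dust of
density $\rho>0$ and four-velocity $u$. The observer moves with the dust.

Label the observer's past light cones by proper time $w$ at the vertex,
and their rays by the direction $x^A$ in a parallel-propagated frame. Let
$y$ be the affine parameter of the past-directed vector
$k=\nabla w=\partial_y$, and let a prime denote $\partial_y$. In these
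{\it observational coordinates},$^7$
\begin{equation}
 dS^2=-\alpha\,dw^2+2\,dw\,dy+\gamma_{AB}(dx^A+V^Adw)(dx^B+V^Bdw).
 \label{metric}
\end{equation}
The area element of $\gamma$ is $r^2d\Omega$, where $r$ is the {\it
observer area distance}. The second null normal of the spheres of
constant $w$ and $y$, and the four-velocity, are
\begin{equation}
 \ell=\partial_w-V^A\partial_A+\frac{\alpha}{2}\,\partial_y,\qquad
 u=Z\ell-\frac{1+|U|^2}{2Z}\,k+U .
 \label{frame}
\end{equation}
Here $g(k,\ell)=1$, $Z=g(k,u)=1+z$, and the {\it transverse velocity} $U$
is tangent to the spheres. Norms and indices on the spheres refer to
$\gamma$. I write $q$ for the unit sphere metric, $\dv$ for its
divergence, and $\av{f}$ for the average of $f$ over solid angle at fixed
$y$. The coordinate vectors are Jacobi fields, so all components are
smooth up to $y=0$, where
\begin{equation}
 \gamma_{AB}=y^2q_{AB}+O(y^4),\quad \alpha=1+O(y^2),\quad
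 V^A=O(y),\quad U_A=O(y^2).
 \label{vertex}
\end{equation}

The {\it turnover} of a ray is the first point $y_*$ at which $r'=0$. Its
redshift is $z_*$ and its distance is $R_*$. I assume that each ray
reaches a turnover and that $Z'>0$ on $[0,y_*]$. Since $r$ increases on
this interval there are no caustics, and (\ref{metric}) is regular there.

For a source of luminosity $L$ and spectrum ${\cal J}$, the flux in a
band $W$ is$^{1,2}$
\begin{equation}
 F_W=\frac{L_W}{4\pi r^2Z^3},\qquad
 L_W=L\int_0^\infty W(\nu)\,{\cal J}(\nu Z)\,d\nu .
 \label{flux}
\end{equation}
Sources of known $L_W$ therefore give $r$ as a function $R(w,z,x)$. If
$n$ is the number density of sources and $\psi\le1$ is the selection
function, the observed count is$^1$ $dN_0=\psi nZr^2dy\,d\Omega$. With a
known mass per source $M_g=\rho/n$, it gives the {\it mass per unit
redshift and solid angle},
\begin{equation}
 \mu(w,z,x)=\frac{M_g}{\psi}\frac{dN_0}{dz\,d\Omega}=\frac{\rho Zr^2}{Z'} .
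 \label{mu}
\end{equation}
The functions $R$ and $\mu$ are the {\it point-source data}. Subscripts
$w$ and $z$ on them denote partial derivatives. Along the worldline of a
source, the redshift drift is $\dot z=dz/dw$ and the proper motion is
$p^A=dx^A/dw=U^A/Z-V^A$. Conservation of mass in the coordinates
$(w,z,x)$ reads
\begin{equation}
 \mu_w+(\mu\dot z)_z+\dv(\mu p)=0 .
 \label{cons}
\end{equation}

The field equations on a cone are the standard characteristic
equations,$^{7,19}$ which I recall to fix the signs. The tensor
$\nabla_ak_b=\frac12g_{ab}'$ annihilates $k$. Its other components, in
the basis $(\partial_A,\ell)$, are
\[
 \chi_{AB}=\tfrac12\gamma_{AB}',\qquad
 \zeta_A=\tfrac12\gamma_{AB}(V^B)',\qquad \omega=-\tfrac12\alpha' .
\]
Thus $\tr\chi=2r'/r$. The {\it shear} $\sigma$ is defined by
$2\sigma^2=|\chi-\frac12(\tr\chi)\gamma|^2$. Let
$\underline\chi_{AB}=g(\nabla_A\ell,\partial_B)$, let $\vartheta$ be its
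trace, and let $K$ be the Gauss curvature of $\gamma$. Since
$\nabla_k\ell=-\zeta$, the Ricci identities give
\begin{align*}
 r''&=-(\sigma^2+\tfrac12R_{kk})\,r, &
 R_{Ak}&=\zeta_A'+\zeta_A\tr\chi+\nabla^B\chi_{AB}-\partial_A\tr\chi,\\
 \omega'&=-3|\zeta|^2-R_{\ell k\ell k}, &
 \vartheta'&=-\chi\cdot\underline\chi-\nabla^A\zeta_A-|\zeta|^2
 -\gamma^{AB}R_{AkB\ell}.
\end{align*}
The Riemann components are removed by the two contractions
\[
 \gamma^{AB}R_{AkB\ell}=\tfrac12\gamma^{AB}R_{AB}-R_{1212},\qquad
 R_{\ell k\ell k}=\gamma^{AB}R_{AkB\ell}-R_{k\ell},
\]
and by the Gauss equation
$R_{1212}=K-\vartheta\tr\chi+\chi\cdot\underline\chi$, where $1,2$ label
an orthonormal frame on the sphere. For dust,
\begin{gather*}
 R_{kk}=8\pi\rho Z^2,\qquad R_{Ak}=8\pi\rho ZU_A,\qquad
 R_{k\ell}=\Lambda-4\pi\rho|U|^2,\\
 \tfrac12\gamma^{AB}R_{AB}=\Lambda+4\pi\rho(1+|U|^2).
\end{gather*}
On any cone we then have
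\begin{align}
 r''&=-(\sigma^2+4\pi\rho Z^2)\,r, \label{focus}\\
 (r^2\vartheta)'&=r^2\left[K-\nabla^A\zeta_A-|\zeta|^2
 -4\pi\rho(1+|U|^2)-\Lambda\right]. \label{theta}
\end{align}
On a cone where $\gamma=r(y)^2q$ we also have
\begin{align}
 (r^2\zeta_A)'&=8\pi\rho Zr^2U_A, \label{zeta}\\
 \omega'&=\frac1{r^2}-\frac{r'}{r}\vartheta-3|\zeta|^2
 -4\pi\rho(1+2|U|^2), \label{omega}\\
 \dot z&=Z\omega+2\zeta\cdot U+\frac{r'}{rZ}|U|^2 . \label{zdot}
\end{align}
The last equation is $Z\dot z=u^au^b\nabla_ak_b$, which holds because $u$
is geodesic.

One kinematic identity connects $\vartheta$ with the data. The definition
of $\ell$ gives $r^2\vartheta=\partial_w(r^2)+\alpha rr'-\dv(r^2V)$, with
$\partial_w$ taken at fixed $y$. By the chain rule,
$\partial_wr=R_w+R_z\partial_wZ$ and $r'=R_zZ'$. By (\ref{frame}),
\[
 2\partial_wZ+\alpha Z'=2X+(1+|U|^2)\frac{Z'}{Z^2},\qquad
 X\equiv\dot z-p^A\partial_AZ ,
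\]
where $\partial_A$ is also taken at fixed $y$. Hence, on any cone,
\begin{equation}
 r^2\vartheta=2rR_w+2rR_zX+(1+|U|^2)\frac{rr'}{Z^2}-\dv(r^2V).
 \label{kin}
\end{equation}

\subsection*{Frequency Bandwidth Tests of the Geometry}

\subsubsection*{\it Number Counts}

In each direction define the weighted count
\begin{equation}
 {\cal M}(z)=4\pi\int_0^z\frac{Z\mu}{R}\,dz .
\end{equation}
By (\ref{mu}) it equals $\int4\pi\rho Z^2r\,dy$. Integrating
(\ref{focus}) from $r'(0)=1$ gives
\begin{equation}
 r'=1-{\cal M}(z)-\int_0^y\sigma^2r\,dy .
 \label{first}
\end{equation}
Any further matter, with stress tensor $S_{ab}$, only replaces $\sigma^2$
by $\sigma^2+4\pi S_{kk}$. At the turnover the left side vanishes, and we
obtain the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let any matter other than the dust obey the null
energy condition. Then ${\cal M}(z_*)\le1$ in every direction, for any
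metric and any $\Lambda$. Equality holds if and only if $\sigma$ and
$S_{kk}$ vanish along the ray up to the turnover.}
\medskip

Because $\psi\le1$, the inequality can be applied to an incomplete
catalogue. In the fluid description, and with units restored, the sources
of masses $m_i$ lying in a solid angle $\Omega$ in front of the turnover
satisfy
\begin{equation}
 \sum_i m_i(1+z_i)^{5/2}
 \left(\frac{4\pi F_{W,i}}{L_{W,i}}\right)^{1/2}
 \le\frac{c^2\,\Omega}{4\pi G}.
\end{equation}

I now return to dust, and introduce a condition on the data of one cone:
\begin{center}
(H)\quad $R$ and $\mu$ are isotropic for $z\le z_*$, and ${\cal M}(z_*)=1$.
\end{center}
Under (H) the shear vanishes, so $(\gamma/r^2)'=0$, and $\gamma=r^2q$ by
(\ref{vertex}). Equations (\ref{first}) and (\ref{mu}) then give
\begin{equation}
 y(z)=\int_0^z\frac{R_z\,dz}{1-{\cal M}},\qquad \rho=\frac{\mu Z'}{ZR^2}.
 \label{yz}
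\end{equation}
Thus $r$, $Z$ and $\rho$ are functions of $y$ alone, fixed by the data,
and equations (\ref{zeta})--(\ref{zdot}) apply. The single equality
${\cal M}(z_*)=1$ has excluded all distortion of images.

It remains to deal with $U$. Suppose that (H) holds and that $U=0$ up to
some value of $y$. In that range (\ref{zeta}) gives $\zeta=0$, so $V=0$
and $p=0$. Equations (\ref{theta}) and (\ref{omega}) show that
$\vartheta$ and $\omega$ take the isotropic values
\begin{equation}
\begin{split}
 \vartheta_0&=\frac1{r^2}\int_0^y\left[1-r^2(4\pi\rho+\Lambda)\right]dy,\\
 \omega_0&=\int_0^y\left[\frac1{r^2}-\frac{r'}{r}\vartheta_0
 -4\pi\rho\right]dy .
\end{split}
 \label{zero}
\end{equation}
Consequently $\alpha=1-2\int_0^y\omega_0\,dy$ and $\dot z=Z\omega_0$ are
isotropic. By (\ref{kin}) and (\ref{cons}), so are $R_w$ and $\mu_w$.

I call the cone {\it spherical} if, up to the turnover, $\gamma=r^2q$,
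$U=V=0$, and $r$, $Z$, $\rho$, $\alpha$ depend only on $y$. Such a cone
has no shear and so satisfies (H). We have therefore shown that a cone is
spherical if and only if (H) holds and $U=0$. The next three subsections
obtain $U=0$ from point sources.

\subsubsection*{\it Flux Drift}

Average (\ref{theta}) over the sky. The Gauss--Bonnet theorem gives
$\av{r^2K}=1$, and the divergence term integrates to zero. Define
\begin{equation}
 {\cal E}(y)=\int_0^y\left\langle r^2\left(|\zeta|^2
 +4\pi\rho|U|^2\right)\right\rangle dy\ \ge0 .
\end{equation}
Integrating in $y$ and using (\ref{kin}), we find
\begin{equation}
\begin{split}
 {\cal E}(y)={}&y-\int_0^y\av{r^2(4\pi\rho+\Lambda)}\,dy\\
 &-\left\langle2rR_w+2rR_zX+(1+|U|^2)\frac{rr'}{Z^2}\right\rangle .
\end{split}
 \label{master}
\end{equation}
No symmetry has been used. The identity holds on every sphere of constant
$y$ that does not extend beyond the turnover.

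Under (H) the turnover is itself such a sphere. On it $R_z=r'=0$, so the
terms containing $X$ and $U$ drop out of the right side. With (\ref{yz}),
\begin{equation}
 \av{R_w}_{z_*}=\Gamma-\frac{{\cal E}(y_*)}{2R_*},
 \label{second}
\end{equation}
where
\begin{equation}
 \Gamma=\frac1{2R_*}\int_0^{z_*}\left[
 \frac{(1-\Lambda R^2)R_z}{1-{\cal M}}-\frac{4\pi\mu}{Z}\right]dz .
\end{equation}
Therefore {\it under {\rm(H)} we have $\av{R_w}_{z_*}\le\Gamma$, with
equality if and only if $U=0$ all the way to the turnover.}

The bound $\Gamma$ depends only on $\Lambda$ and the instantaneous data.
The quantity it bounds is the mean rate of growth of the maximum distance
$R_*$. By (\ref{flux}), this is $-R_*/2$ times the mean rate of change of
$\ln(F_W/L_W)$ at the single redshift $z_*$.

Additional matter obeying the dominant energy condition adds
$-8\pi S_{k\ell}\ge0$ to the bracket in ${\cal E}$. The inequality
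survives, and the two equalities still force $\sigma=0$ and $U=0$.

As a check, take the Einstein--de Sitter model, with Hubble constant
$H=2/(3w)$. There $R=2H^{-1}(Z^{-1}-Z^{-3/2})$ and
$\mu=3HZ^{1/2}R^2/(8\pi)$. Hence ${\cal M}=2Z^{3/2}-3Z+1$, which equals
one at the turnover $Z=9/4$. The two terms in the integral for $\Gamma$
are $422/(1215H)$ and $102/(1215H)$, and $R_*=8/(27H)$. This gives
$\Gamma=4/9$, in agreement with $R_*=4w/9$.

\subsubsection*{\it Redshift Drift}

Assume (H), and suppose instead that $\av{\dot z}=Z\omega_0$ for
$z\le z_*$. By (\ref{cons}) this can also be tested with the drift of the
all-sky counts, since $\av{\mu_w}=-(\mu\av{\dot z})_z$.

Let $y_0<y_*$ be such that $U=0$ on $[0,y_0]$, where $y_0=0$ is allowed.
Fix $y_1\in(y_0,y_*)$ and consider $I=[y_0,y_0+\delta]$, with
$y_0+\delta\le y_1$. Below, $C$ and the constants implied by $O(\cdot)$
do not depend on $\delta$. On $(0,y_1]$ the functions $r'$, $r/y$, $Z$,
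$Z'$ and $\rho$ lie between positive constants. As $r$ is increasing, for
$y\in I$ and $j\ge0$ we have
\begin{equation}
 \frac1{r^j}\int_{y_0}^yr^j|f|\,dy\le(y-y_0)\sup_I|f|
 \le C\min(\delta,r)\sup_I|f| ,
 \label{hardy}
\end{equation}
and (\ref{zeta}) gives
\begin{equation}
 |\zeta|\le C\int_{y_0}^y|U|\,dy .
 \label{zb}
\end{equation}

Put $P=\sup_I\av{|U|^2}$. By (\ref{zb}) and the Cauchy--Schwarz
inequality, $\av{|\zeta|^2}=O(\delta^2P)$ and
$\av{\zeta\cdot U}=O(\delta P)$. The average of (\ref{theta}) gives
$\av{\vartheta}-\vartheta_0=-{\cal E}/r^2$, which is $O(rP)$ by
(\ref{hardy}). Equation (\ref{omega}) then yields
$\av{\omega}'-\omega_0'=O(P)$, so that
$\av{\omega}-\omega_0=O(\delta P)$. The average of (\ref{zdot}) becomes
\[
 \frac{r'}{rZ}\av{|U|^2}=O(\delta P).
\]
The coefficient on the left is bounded away from zero, so
$P\le C\delta P$, and $P=0$ for small $\delta$. The interval on which $U$
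vanishes can thus always be extended while $y_0<y_*$. By continuity $U=0$
on $[0,y_*]$.

\subsubsection*{\it Isotropy of the Drifts}

Both preceding tests need the value of $\Lambda$. This can be avoided.
Assume (H), and suppose only that $R_w$ and $\mu_w$ are isotropic for
$z\le z_*$.

Take $I$ as before, write $\tilde f=f-\av{f}$, and set
\[
 E=|U|^2-\av{|U|^2},\qquad \xi=\frac{\dot z-\av{\dot z}}{Z'},\qquad
 D=\dv V .
\]
Now let $P$ and $\Xi$ be the suprema of $|U|^2$ and $|\xi|$ over $I$ and
all directions. If $y_0>0$, then $D$, $D'$, $\xi$, $\tilde\vartheta$ and
$\tilde\omega$ vanish at $y_0$, as shown after (\ref{zero}). If $y_0=0$,
the boundary terms in the integrations below vanish by (\ref{vertex}).

The anisotropic part of (\ref{cons}) is
$(\rho Zr^2\xi)'+\rho Zr^2\dv p=0$. Equation (\ref{zeta}) is equivalent
to $[r^4(V^A)']'=16\pi\rho Z^2r^4(V^A+p^A)$. Taking its divergence and
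eliminating $\dv p$ gives
\[
 (r^4D')'=16\pi\rho Z^2r^4D-16\pi Zr^2(\rho Zr^2\xi)' .
\]
One integration by parts leads to
\[
 D'=-16\pi\rho Z^2\xi+\frac{16\pi}{r^4}\int_{y_0}^y
 \rho Zr^2\left[Zr^2D+(Zr^2)'\xi\right]dy .
\]
By (\ref{hardy}), $|D'|\le C(\Xi+\sup|D|)$. Also
$\sup|D|\le\delta\sup|D'|$. For small $\delta$ it follows that
\begin{equation}
 D'=O(\Xi),\qquad D=O(\delta\,\Xi).
 \label{Db}
\end{equation}

Since $\nabla^A\zeta_A=D'/2$ and $K=1/r^2$, the anisotropic part of
(\ref{theta}), together with (\ref{hardy}), (\ref{zb}) and (\ref{Db}),
gives
\begin{equation}
 |\tilde\vartheta|\le C\min(\delta,r)\,(\Xi+P).
 \label{tb}
\end{equation}
In (\ref{kin}) we now have $X=\dot z$, and $R_w$ is isotropic. The
anisotropic part of that identity is
\[
 \xi+\frac{E}{2Z^2}=\frac{r}{2r'}(\tilde\vartheta+D)
 =O\big(\delta(\Xi+P)\big).
\]
As $|E|\le P$, for small $\delta$ we get $\Xi\le CP$, and then
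$\xi=-E/(2Z^2)+O(\delta P)$. Equations (\ref{omega}) and (\ref{tb}) give
$\tilde\omega'=O(P)$, so $\tilde\omega=O(\delta P)$. Finally, the
anisotropic part of (\ref{zdot}) reads $Z'\xi=r'E/(rZ)+O(\delta P)$.
Comparing the two expressions for $\xi$,
\begin{equation}
 \left(\frac{r'}{rZ}+\frac{Z'}{2Z^2}\right)E=O(\delta P),
\end{equation}
and therefore $|E|\le C\delta P$.

This controls only the variation of $|U|^2$ over the sky. However, a
continuous vector field on a two-sphere has a zero. At a zero of $U$ we
have $\av{|U|^2}=-E\le C\delta P$. Hence $|U|^2\le2C\delta P$ in every
direction, and $P=0$ for small $\delta$. The same continuation argument
as before gives $U=0$ on $[0,y_*]$.

\subsubsection*{\it Spherical Symmetry}

For irrotational dust no drift is needed. The form $u_adx^a$ pulls back
to $Z\,dy+U_Adx^A$ on the cone. If the vorticity vanishes this form is
closed, so under (H) we have $U_A'=\partial_AZ=0$, and $U=0$ by
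(\ref{vertex}). Conversely, on a spherical cone the pull-back is closed.
The vorticity two-form annihilates $u$, which is transverse to the cone,
and so it vanishes there. Collecting the results, we have proved the
following.

\medskip\noindent
{\bf Theorem 2.} {\it A past light cone of a comoving observer is
spherical up to the turnover if and only if {\rm(H)} holds together with
any one of these conditions:
\begin{itemize}
\item[\rm(a)] $\av{R_w}=\Gamma$ at the single redshift $z_*$;
\item[\rm(b)] $\av{\dot z}=Z\omega_0$ for $z\le z_*$;
\item[\rm(c)] $R_w$ and $\mu_w$ are isotropic for $z\le z_*$;
\item[\rm(d)] the vorticity of the dust vanishes on this part of the cone.
\end{itemize}
In particular, under {\rm(H)} the four conditions are equivalent.}
\medskip

A spherical cone satisfies all four hypotheses of Ellis {\it et al.}, so
their conclusion about the interior of the cone$^{7,9}$ applies to it.

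When data are available for an interval of time, the spacetime can be
found without using that conclusion. Suppose that the data agree with
those of the central observer in a spherically symmetric dust model. Then
(H) and (c) hold on each cone, so each cone is spherical and satisfies
(a). This condition is linear in $\Lambda$, with non-zero coefficient,
and so determines it. Equations (\ref{yz}) and (\ref{zero}) determine
$r$, $Z$, $\rho$ and $\alpha$, which fix (\ref{metric}) and
(\ref{frame}).

\medskip\noindent
{\bf Corollary.} {\it Suppose that during an open interval of $w$,
however short, $R$ and $\mu$ agree up to the turnover with those of a
Friedmann dust model, or with those seen from the centre of a
Lema\^{\i}tre--Tolman--Bondi model. Then the cosmological constants are
equal. In the region swept out by these cones, the metric, density and
four-velocity in observational coordinates are those of the model.}

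\subsubsection*{\it Approximate Isotropy}

Let bars refer to the central observer of a spherical dust model with the
same $\Lambda$, and choose units in which $\bar R_*=1$. Fix
$z_1>\bar z_*$, and suppose that both cones have $Z'>0$ and no caustics
up to $z_1$. The true spacetime need have no symmetry. Assume that for
$0<z\le z_1$, in every direction,
\begin{equation}
 |R_z-\bar R_z|\le\epsilon,\quad |\mu/\bar\mu-1|\le\epsilon,\quad
 |R_w-\bar R_w|\le\epsilon,\quad X\ge-X_0 .
 \label{close}
\end{equation}
The constant $X_0\ge0$ is not required to be small. In this subsection
all other constants depend only on the model and $z_1$. I write
$\eta=\epsilon\ln(1/\epsilon)$ and take $\epsilon$ small.

Both distances vanish at $z=0$, so $R/\bar R=1+O(\epsilon)$, and hence
${\cal M}=\bar{\cal M}+O(\epsilon)$. The function
$\bar b=1-\bar{\cal M}$ is strictly decreasing, with a simple zero at
$\bar z_*$. Also $\bar R_z=\bar b\,d\bar y/dz$, where $d\bar y/dz$ lies
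between positive constants. Thus $\bar b$ and $\bar R_z$ are both
comparable to $\bar z_*-z$. It follows that $z_*=\bar z_*+O(\epsilon)$ in
every direction. By (\ref{first}),
\[
 \int_0^{y_*}\sigma^2r\,dy=1-{\cal M}(z_*)=O(\epsilon),
\]
and then $r'=\bar b+O(\epsilon)$ up to the turnover.

For a large enough constant $C_1$, and $z\le\bar z_*-C_1\epsilon$, we
therefore have
\[
 \frac{dy}{dz}=\frac{R_z}{r'}
 =\frac{d\bar y}{dz}+O\!\left(\frac{\epsilon}{\bar z_*-z}\right).
\]
Integration gives $y(z,x)=\bar y(z)+O(\eta)$. Put
$y_\epsilon=\bar y_*-C_2\eta$, with $C_2$ so large that this sphere lies
at $z<\bar z_*-C_1\epsilon$ in every direction. For $y\le y_\epsilon$,
the functions $Z$ and $r$ differ from $\bar Z(y)$ and $\bar r(y)$ by
$O(\eta)$. On the sphere $y_\epsilon$ itself,
\[
 z=\bar z_*+O(\eta),\qquad 0\le R_z\le C\eta,\qquad
 rR_w=\bar R_*\bar R_w(\bar z_*)+O(\eta).
\]

Now apply (\ref{master}) at $y_\epsilon$. Since
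$\rho r^2dy=\mu\,dz/Z$, the first line on the right differs by $O(\eta)$
from its value in the model at $\bar y_*$. So does the term
$\av{2rR_w}$. In the model these terms cancel, by (\ref{master}) with
$\bar{\cal E}=0$. Of the remaining terms, $-\av{2rR_zX}$ is at most
$CX_0\eta$, and the one containing $1+|U|^2$ is negative. This proves the
last result.

\medskip\noindent
{\bf Theorem 3.} {\it There are constants $C$, $C_2$ and $\epsilon_0$,
depending only on the model and $z_1$, such that {\rm(\ref{close})} with
$0<\epsilon\le\epsilon_0$ implies
\begin{gather}
 \int_0^{y_*}\sigma^2r\,dy\le C\epsilon\quad\mbox{in every direction},\\
 |Z-\bar Z|+|r-\bar r|\le C\eta\quad\mbox{for }
 y\le y_\epsilon=\bar y_*-C_2\eta,\\
 \int_0^{y_\epsilon}\left\langle r^2\left(|\zeta|^2
 +4\pi\rho|U|^2\right)\right\rangle dy\le C(1+X_0)\,\eta .
\end{gather}}

The hypotheses do not require the shear, the proper motions or any
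angular derivative of the data to be small. The bound $X\ge-X_0$ is the
only one in (\ref{close}) that is not read from the data, and only the
last estimate uses it.

\subsubsection*{\it Scope of the Tests}

The equations on the cone show why both numbers are needed. Start from
the Friedmann functions $R$ and $\mu$. Any field $U$ that vanishes near
the vertex can be inserted in (\ref{zeta}), (\ref{theta}) and
(\ref{omega}) without changing them. Instantaneous data therefore cannot
exclude transverse motions in a rotating dust.

Next, let the survey end at a redshift $z_2<z_*$. Prescribe $\gamma/r^2$
as a function of $z$ and $x$, equal to $q$ near the vertex, so that
$\sigma^2=sZ'^2$ with $s(z,x)$ given. Then (\ref{focus}) is a linear
equation for $b=r'$,
\[
 \frac{db}{dz}=-\frac{4\pi Z\mu}{R}-\frac{sR}{R_z}\,b,\qquad b(0)=1 .
\]
For small $s$ its solution is positive on $[0,z_2]$, and $Z'=b/R_z$
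reproduces the Friedmann data on a cone with shear. These two examples
solve the equations on the cone. I have not proved that they extend to
spacetimes, and none of the theorems depends on them.

\subsection*{Conclusion}

I have shown that the observables of a band-limited survey of point
sources, and their drift, decide whether a past light cone in a dust
universe is spherically symmetric up to the maximum of the area distance.
Image distortions are excluded by the equality ${\cal M}(z_*)=1$, and
transverse motions by the equality $\av{R_w}_{z_*}=\Gamma$. Within that
range, no other dust geometry with monotonic redshift can imitate the
Friedmann distances and counts for an interval of time.

The tests are idealized. Like the earlier theorem, they treat matter as a
smooth fluid and take the luminosities, selection function and mass per
source from astrophysics. The drifts are of relative size $H\Delta w$,
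and only condition (d) does without them. Theorem 3 answers the question
of almost isotropic observations on the light cone, in an integral sense,
but says nothing about its interior. It also remains open whether drift
data could make it unnecessary to reach the turnover.

\begin{flushleft}
{\large\bf References}
\end{flushleft}
\begin{description}
\item[{\rm(1)}] M.B.\ Ribeiro, ``Limited frequency range observations of
 cosmological point sources'', {\it The Observatory}, {\bf 122}, 201, 2002.
\item[{\rm(2)}] G.F.R.\ Ellis, in R.K.\ Sachs (ed.), {\it General
 Relativity and Cosmology} (Academic Press, New York), 1971, p.\ 104.
\item[{\rm(3)}] M.B.\ Ribeiro \& W.R.\ Stoeger, {\it ApJ}, {\bf 592}, 1, 2003.
\item[{\rm(4)}] C.\ Bonvin \& R.\ Durrer, {\it Phys.\ Rev.\ D}, {\bf 84},
 063505, 2011.
\item[{\rm(5)}] A.\ Challinor \& A.\ Lewis, {\it Phys.\ Rev.\ D}, {\bf 84},
 043516, 2011.
\item[{\rm(6)}] C.\ Clarkson, R.\ Maartens \& S.\ Zazzera, {\it preprint},
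 2026 (arXiv:2611.20910).
\item[{\rm(7)}] G.F.R.\ Ellis, S.D.\ Nel, R.\ Maartens, W.R.\ Stoeger \&
 A.P.\ Whitman, {\it Phys.\ Rep.}, {\bf 124}, 315, 1985.
\item[{\rm(8)}] R.\ Maartens \& D.R.\ Matravers, {\it Class.\ Quantum
 Grav.}, {\bf 11}, 2693, 1994.
\item[{\rm(9)}] C.\ Clarkson \& R.\ Maartens, {\it Class.\ Quantum Grav.},
 {\bf 27}, 124008, 2010 (arXiv:1005.2165).
\item[{\rm(10)}] R.\ Maartens, {\it Phil.\ Trans.\ R.\ Soc.\ A}, {\bf 369},
 5115, 2011 (arXiv:1104.1300).
\item[{\rm(11)}] W.\ Hasse \& V.\ Perlick, {\it Class.\ Quantum Grav.},
 {\bf 16}, 2559, 1999.
\item[{\rm(12)}] S.M.\ Koksbang \& A.\ Heinesen, {\it preprint}, 2026
 (arXiv:2604.05836).
\item[{\rm(13)}] N.\ Mustapha, C.\ Hellaby \& G.F.R.\ Ellis, {\it MNRAS},
 {\bf 292}, 817, 1997.
\item[{\rm(14)}] C.\ Hellaby, {\it MNRAS}, {\bf 370}, 239, 2006
 (astro-ph/0603637).
\item[{\rm(15)}] Y.\ Choquet-Bruhat, P.T.\ Chru\'sciel \& J.M.\
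 Mart\'{\i}n-Garc\'{\i}a, {\it Class.\ Quantum Grav.}, {\bf 26}, 135011, 2009.
\item[{\rm(16)}] S.W.\ Hawking, {\it J.\ Math.\ Phys.}, {\bf 9}, 598, 1968.
\item[{\rm(17)}] M.\ Korzy\'nski \& J.\ Kopi\'nski, {\it JCAP}, {\bf 03},
 012, 2018 (arXiv:1711.00584).
\item[{\rm(18)}] J.-P.\ Uzan, C.\ Clarkson \& G.F.R.\ Ellis, {\it Phys.\
 Rev.\ Lett.}, {\bf 100}, 191303, 2008 (arXiv:0801.0068).
\item[{\rm(19)}] R.K.\ Sachs, {\it J.\ Math.\ Phys.}, {\bf 3}, 908, 1962.
\end{description}
\end{document}
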